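\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Minimum Number of Ray Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how few cyclic permutations can be induced at infinity by pairwise-disjoint rays from $n$ points in general position.
Up to subexponential factors, this minimum was known to lie between $2^n$ and $3.516^n$.
We prove that it is $2^{n+\Theta(\log n)}$.
We first construct point sets with at most $n^{O(1)}2^n$ permutations, which is within a polynomial factor of what vertical rays alone achieve.
We then show that every point set has $\Omega(2^n n/\log n)$ permutations, and that every set in convex position has $\Omega(2.02^n)$.
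Finally, we obtain the same minimum for disjoint segments joining the points to an enclosing convex curve.
\end{abstract}

\section{Introduction}

Take a set $S$ of $n$ labeled points in the plane, no three collinear, and shoot a ray from each point so that no two rays meet.
Far from $S$, the rays appear in some cyclic order.
Let $\sigma(S)$ be the number of cyclic permutations of $S$ that arise in this way.
How small can $\sigma(S)$ be?
Shooting every ray straight up or straight down already gives $2^{n-2}$ permutations.
Does general position force exponentially more?
Is convex position the worst case?

The study of $\sigma(S)$ was started by Garc\'{\i}a, Hurtado, Tejel and Urrutia~\cite{GHTU}.
It belongs to the broader effort to bound the number of crossing-free structures on a point set~\cite{AHHKV,GNT,SS,SW}.
For perfect matchings, spanning trees and plane graphs, the minimum is known because it is attained in convex position~\cite{AHHKV,GNT}.
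The related problem of finding point sets with few sweeping sequences was recently considered in~\cite{Sweep}.

Write $\sigma^{\min}(n)$ and $\sigma^{\max}(n)$ for the extreme values of $\sigma(S)$ over all sets of $n$ points in general position.
It is proved in~\cite{GHTU} that
\[
\sigma^{\max}(n)=\Theta^*(4^n),\qquad \sigma^{\min}(n)=\Omega^*(2^n),\qquad \sigma^{\min}(n)=O^*(3.516^n),
\]
where the star hides subexponential factors.
As far as we know, the gap for the minimum has not been narrowed since.
Fabila-Monroy et al.~\cite{FM} went on to study red and blue points.
One of their results is a point set for which the two colors alternate only $O(\sqrt n)$ times at infinity, however the disjoint rays are chosen.

In this paper we close the gap and also find the order of the second term in the exponent:
\[
\sigma^{\min}(n)=2^{\,n+\Theta(\log n)}.
\]
Our starting point is the two-colored example of~\cite{FM}, which we extend to any number of colors (Section~\ref{sec:clusters}).
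This leads to explicit sets with $2^{n+o(n)}$ permutations (Section~\ref{sec:gadgets}).
A random arrangement of such sets brings the count down to $n^{O(1)}2^n$ (Sections~\ref{sec:split}--\ref{sec:count}).
Section~\ref{sec:lower} shows that a polynomial factor is necessary, and that every set in convex position is exponentially far from the minimum.
Section~\ref{sec:curve} treats another problem from~\cite{GHTU}, in which the points are joined by segments to a convex curve.

\section{Notation and definitions}

We write $[k]=\{1,\dots,k\}$, and logarithms are binary.
Following~\cite{FM}, a point set is in \emph{strong general position} if no three points are collinear and no two pairs span parallel lines.

A \emph{set of rays from $S$} always consists of pairwise-disjoint closed rays, one with apex at each point of $S$.
It \emph{realizes} the clockwise cyclic permutation in which the rays cross a large circle, and such a permutation is \emph{feasible}.
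The restriction of a feasible permutation to a subset is feasible, so
\begin{equation}\label{eq:add}
\sigma(S\cup\{p\})\le |S|\,\sigma(S).
\end{equation}

Rays with a common direction can be spread slightly apart without changing the permutation.
After that, all sufficiently small changes of direction keep the rays disjoint.
In upper bounds we may therefore assume that the directions are generic: no two rays are parallel, no ray is horizontal in any of the finitely many coordinate systems in use, and the angles between pairs of rays differ from each other and from $2\pi/3$.
The permutation is then the cyclic order of the directions.

Consider two disjoint rays that point upwards, not necessarily vertically.
At the heights reached by both, the difference of their abscissae is an affine function with no zero. Hence
\begin{equation}\label{eq:gap}
\text{their left-to-right order is constant, and their horizontal distance never decreases.}
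\end{equation}
Suppose that the rays from two points both point upwards, or both downwards.
The pair is \emph{inverted} unless the ray that ends up on the left has the apex with strictly smaller abscissa.
By~\eqref{eq:gap}, in an inverted pair the ray from one of the points, say $p$, \emph{overtakes} the other point $q$: it reaches the abscissa of $q$ before it reaches the height of $q$.
If its direction is $u=(u_x,u_y)$, then
\begin{equation}\label{eq:over}
|x(p)-x(q)|\le |y(p)-y(q)|\cdot|u_x/u_y|.
\end{equation}

We need two simple facts. The first is a weak form of the upper bound in~\cite{GHTU}.

\begin{lemma}\label{lem:eight}
For every point set $S$ in general position, $\sigma(S)\le 8^{|S|}$.
\end{lemma}

\begin{proof}
Assume that all heights are different.
If $t$ rays point upwards, the one with the lowest apex separates the others into a left group and a right group.
The left group is an initial segment of the angular order around that apex, so it is determined by its size.
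The Catalan recurrence now bounds the number of left-to-right orders by $4^t$.
The same holds for the downward rays, and there are $2^{|S|}$ ways to choose which rays point upwards.
\end{proof}

\begin{lemma}\label{lem:flat}
Suppose that every line spanned by $X$ makes an angle at most $\xi$ with a line $L$.
If every ray from $X$ makes an angle greater than $\xi$ with $L$, then the permutation is determined by the side of $L$ towards which each ray points.
\end{lemma}

\begin{proof}
The allowed directions form two arcs, one for each side.
Let the rays from $p$ and $q$ have directions in the same arc.
This whole arc points to one side of the line $pq$.
Taking that line as horizontal, we see from~\eqref{eq:gap} that the order of the two directions in the arc depends only on $p$ and $q$.
\end{proof}

\section{Point sets with few permutations}

This section contains the proof of our main result.

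\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every $n\ge 3$, some set $S$ of $n$ points in strong general position satisfies $\sigma(S)\le n^C2^n$.
\end{theorem}

Tilting the rays can create new permutations in two ways.
Rays from distant parts of the set can interleave, and rays from nearby points can be reordered by shooting almost along the line through them.
We first build $m$-point \emph{gadgets} in which both effects are small.
A gadget has at most $2^{(1+\eps)m}$ permutations, and far fewer than $2^m$ if its rays are confined to a narrow angle.
To remove the $\eps$, we scatter gadgets of constant size at random.
Tilted rays that disturb some gadgets then force a proportional number of gadgets to be narrow, and this loss cancels the gain.

\subsection{Clusters that hardly interleave}\label{sec:clusters}

Let $c_1,\dots,c_K$ be points in general position.
Let $v_1,\dots,v_K$ be unit vectors such that the line through $c_i$ with direction $v_i$ contains no other $c_j$.
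Fix an integer $b\ge4$.
For small $\eta>0$, the \emph{cluster} $X_i$ is obtained from
\[
\bigl\{c_i+(\alpha\,\eta^{i}+\beta\,\eta^{2K+1-i})\,v_i \;:\; \alpha,\beta\in[b]\bigr\}
\]
by moving each point by at most $\eta^{2K+1}$, so that the union of the clusters is in strong general position.
The $b$ points with a given value of $\alpha$ form a \emph{subcluster}.
All lines spanned by $X_i$ make an angle $O(\eta)$ with $v_i$.
In this subsection, implicit constants may depend on everything except $\eta$.

As $i$ grows, the clusters get shorter while their subclusters get longer.
Any two clusters thus behave like the red and blue sets in the proof of~\cite[Theorem~2]{FM}.

\begin{lemma}\label{lem:clusters}
If $\eta$ is small enough, the following holds for every $I\subseteq[K]$.
At most $(2eb)^{4b|I|}$ feasible permutations of $\bigcup_{i\in I}X_i$ have prescribed restrictions to all the clusters $X_i$, $i\in I$.
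\end{lemma}

\begin{proof}
Assume $|I|\ge2$ and consider a set of rays from the union.
Join the points of $X_i$, in their order along $v_i$, by a polygonal path $P_i$.
An edge of $P_i$ is \emph{cut} if it meets a ray from another cluster.
We claim that $P_i$ has at most $2b-1$ cut edges.

A ray from $X_j$, $j\ne i$, that meets $P_i$ makes an angle $O(\eta)$ with $c_i-c_j$.
It is therefore transversal to $P_i$ and cuts only one edge.
Two such rays from different clusters would cross near $c_i$.
Hence all the rays that cut $P_i$ come from a single cluster $X_j$.

Take $c_i-c_j$ as the upward direction, and let the rays from $p,p'\in X_j$ meet $P_i$ at $q,q'$.
Since $v_j$ is not vertical, their horizontal distance is $\Omega(|p-p'|)$ at the height of the higher apex.
It is $O(|q-q'|)$ at the height of $q$.
By~\eqref{eq:gap},
\[
|p-p'|=O(|q-q'|).
\]
If $j<i$, then $|q-q'|=O(\eta^i)$, whereas different subclusters of $X_j$ are $\Omega(\eta^j)$ apart.
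So the cutting rays come from one subcluster, and there are at most $b$ of them.
If $j>i$, then $|p-p'|=\Omega(\eta^{2K+1-j})$, whereas a subcluster of $X_i$ has diameter $O(\eta^{2K+1-i})$.
So at most one edge inside each subcluster of $X_i$ is cut, and there are only $b-1$ other edges.
This proves the claim.

Now consider the union of all the rays and all the uncut edges.
It has at most $2b|I|$ connected components, and each contains points of only one cluster.
By planarity, no two components appear in an alternating pattern $1,2,1,2$ on a large circle.
A cyclic sequence on $r$ symbols without such a pattern has at most $2r$ runs.
The permutation therefore consists of at most $4b|I|$ \emph{blocks}, that is, maximal runs of points from one cluster.

Let $F$ be the set of first points of the blocks.
The set $F$ and the prescribed restrictions determine the blocks, and the restriction of the permutation to $F$ determines their order.
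By Lemma~\ref{lem:eight}, the number of possibilities is at most
\[
\sum_{r\le 4b|I|}\binom{b^2|I|}{r}8^r\le \Bigl(\frac{eb}{4}\Bigr)^{4b|I|}8^{4b|I|}=(2eb)^{4b|I|}.\qedhere
\]
\end{proof}

\subsection{Gadgets}\label{sec:gadgets}

Given a set of rays, we call a subset of the apices \emph{narrow} if the directions of its rays lie in an arc of length $2\pi/3$.

\begin{lemma}\label{lem:gadget}
For every $\eps>0$ there are an integer $m$ and a finite set $D$ of angles with the following property.
Given a finite point set $Z$, angles $\rho_z$ for $z\in Z$, and $\delta>0$, there are disjoint $m$-point sets $Q_z$, whose union is in strong general position, such that:
\begin{enumerate}[(a)]
\item The set $Q_z$ lies within distance $\delta$ of $z$, and every line it spans makes an angle at most $\delta$ with a direction in $\rho_z+D$.
\item For all $I\subseteq Z$ and $\ell\ge0$, the sets of rays from $Q_I=\bigcup_{z\in I}Q_z$ in which at least $\ell$ of the $Q_z$ are narrow realize at most $2^{(1+\eps)m|I|-m\ell/4}$ permutations.
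\end{enumerate}
\end{lemma}

We call $Q_z$ the \emph{gadget} with \emph{center} $z$.

\begin{proof}
Let $b\ge5$ and $m=b^4$.
Let $\tau$ be the permutation $b,\dots,1,\,2b,\dots,b+1,\,\dots$ of $[b^2]$.
This is the classical example with no monotone subsequence of length $b+1$~\cite{ES}.
For $i\in[b^2]$, draw through $(i,0)$ the line $L_i$ with angle $\phi_i=(\tau(i)-\frac12)\pi/b^2$.
Put $D=\{0,\phi_1,\dots,\phi_{b^2}\}$.

For $i<j$, the lines $L_i$ and $L_j$ cross above the $x$-axis if $\tau(i)<\tau(j)$, and below it otherwise.
So among any $b+1$ of the upper half-lines some two cross, and likewise for the lower half-lines.
Choose $0<\xi<\pi/(2b^2)$ so small that all these crossings persist when the apices are moved by at most $\xi$ and the half-lines are turned by at most $\xi$.

For each $z\in Z$, rotate a copy of this pattern by $\rho_z$ and shrink it so that its $b^2$ points lie within $\delta/2$ of $z$.
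Move the resulting $b^2|Z|$ points slightly, keeping the directions of their lines, so that they satisfy the hypotheses of Section~\ref{sec:clusters}.
Then replace all of them by clusters as in that subsection.
Let $Q_z$ be the union of the $b^2$ clusters of the copy at $z$.
We take the perturbation and $\eta$ so small that Lemma~\ref{lem:clusters} and part~(a) hold, that each cluster lies within $\xi$ of its original point in the scale of the pattern, and that the lines spanned by a cluster make angles at most $\xi$ with its line.

Call a cluster \emph{active} if one of its rays makes an angle at most $\xi$ with its line.
By the choice of $\xi$, each gadget has at most $2b$ active clusters.
An inactive cluster is \emph{one-sided} if all its rays point to the same side of its line.
If a gadget is narrow, the lines that make an angle greater than $\xi$ with its whole arc of directions fill an angular interval of length $\pi/3-2\xi$.
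The $\phi_i$ are equally spaced modulo $\pi$, so at least $b^2/3-2\ge b^2/4$ of its clusters are one-sided.

Record for each cluster whether it is active, one-sided to the left, one-sided to the right, or none of these.
By Lemmas~\ref{lem:eight} and~\ref{lem:flat}, it then has at most $8^{b^2}$, $1$, $1$ or $2^{b^2}$ permutations, respectively.
The permutations of all the clusters of a gadget can thus be chosen in at most $4^{b^2}8^{2b^3}2^m$ ways, and for a narrow gadget the factor $2^m$ improves to $2^{3m/4}$.
After choosing which gadgets are narrow and applying Lemma~\ref{lem:clusters}, we find at most
\[
\Bigl(2\cdot4^{b^2}\,8^{2b^3}\,(2eb)^{4b^3}\Bigr)^{|I|}\;2^{m|I|-m\ell/4}
\]
permutations.
The quantity in parentheses is $2^{O(b^3\log b)}$, which is at most $2^{\eps m}$ for large $b$.
\end{proof}

A single gadget with $b=\lfloor n^{1/4}\rfloor$, together with~\eqref{eq:add}, already gives $\sigma^{\min}(n)\le 2^{n+O(n^{3/4}\log n)}$.
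This settles the exponential growth rate.
The remainder of the section reduces the error term to $O(\log n)$.

\subsection{Splitting a set of rays}\label{sec:split}

Let $k$ be large, and let $Z$ be a set of $k$ points in general position in a disk $\Delta$ of diameter $1$.
Let $B_z$ be the closed disk of radius $3\delta$ around $z\in Z$.
We choose $\delta\le k^{-4}$ so small that these disks are disjoint, no line meets three of them, and two rays that start in different disks and meet a common third disk must cross.
Place gadgets at the points of $Z$ using Lemma~\ref{lem:gadget}.

A \emph{frame} is a coordinate system whose axes are the standard ones rotated by a multiple of $\pi/k^5$, and whose origin is the leftmost point of $\Delta$.
There are $2k^5$ frames, and they come in \emph{opposite} pairs that differ by a rotation through $\pi$.

\begin{lemma}\label{lem:split}
There is a family of $k^{O(1)}$ partitions $Z=A\cup A'\cup N\cup E$, with empty parts allowed, such that for every set of rays from $Q_Z$ some partition in the family and some frame satisfy the following.
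\begin{enumerate}[(a)]
\item We have $|E|\le8$, and every gadget with center in $N$ is narrow.
\item We have $x(z)\le x(z')+k^{-4}$ for all $z\in A$ and $z'\in A'$.
\item Some arc of unit vectors $u$, all with $u_x\le k^{-4}$, contains the directions of all rays from $Q_A$ and of no ray from $Q_{A'\cup N}$.
\end{enumerate}
Moreover, (b) and (c) hold in the opposite frame with $A$ and $A'$ exchanged.
\end{lemma}

\begin{proof}
A gadget that is not narrow has two rays forming an angle greater than $2\pi/3$.
Indeed, if its directions lie in a half-plane, we take the two extreme ones.
Otherwise three of them divide the circle into arcs shorter than $\pi$, and we take the ends of the longest arc.

We assign the centers in rounds, continuing as long as some unassigned gadget is not narrow.
Among all pairs of rays from a common unassigned gadget, take the pair $h,h'$ with the largest angle, say from $Q_z$.
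These two rays and the segment between their apices form a simple curve $\Gamma$.
Let $G$ be the open side of $\Gamma$ whose angle at infinity is less than $\pi$.
Put into $E$ the center $z$, the at most two other unassigned centers whose disks meet $h\cup h'$, and the at most one other unassigned center that has a ray meeting $B_z$.
For each center still unassigned, its disk and its rays avoid $\Gamma$, so they lie on one side of it.
Those lying in $G$ form $A$ in the first round and $A'$ in the second.

The curve of a later round is disjoint from the closure of the region $G$ of an earlier round.
So the later region either contains the earlier one or is disjoint from it.
Containment is impossible because the later angle is smaller.
As all the angles exceed $2\pi/3$, there are at most two rounds.
The remaining centers form $N$, and (a) holds.

For a given round, let $W$ be the convex wedge with apex $z$ spanned by the directions of $h$ and $h'$.
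Let $W^\circ$ be the set of points of $W$ at distance more than $\delta$ from $\partial W$; it is a translate of the interior of $W$.
Each of the curves $\Gamma$ and $\partial W$ lies within distance $\delta$ of the other.
Hence $W^\circ\subseteq G$, and $G$ lies within distance $\delta$ of $W$.
It follows that the rays in $G$ have their directions in the arc of $W$, and the rays outside $G$, other than $h$ and $h'$, do not.

A center whose disk avoids $\Gamma$ is farther than $2\delta$ from $\partial W$, so it lies in $G$ exactly when it lies in $W^\circ$.
Thus each of $A$ and $A'$ is empty or has the form $(Z\cap W^\circ)\setminus E$.
Wedges cut only $O(k^4)$ different subsets from $Z$, so there are $k^{O(1)}$ possible partitions.

Finally, the at most two wedges $W^\circ$ are convex and disjoint.
Choose a line having the first on its left and the second on its right.
If this line is vertical, then (b), (c) and their counterparts for $A'$ hold with $0$ in place of $k^{-4}$.
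Passing to the nearest frame introduces errors of at most $k^{-4}$.
\end{proof}

\subsection{Placing the gadgets}\label{sec:place}

We now choose the centers $Z$ and the angles $\rho_z$.
Fix a frame, so that $\Delta=\{y^2\le x(1-x)\}$.
Divide $\Delta$ into the \emph{strips}
\[
\Sigma_j=\{(x,y)\in\Delta: 4^{-j-1}<x\le4^{-j}\},\qquad j\ge0.
\]
In $\Sigma_j$ and to its left we have $|y|\le2^{-j}$.
Let $J=\lfloor\log_8k\rfloor$, and let $\theta_*$ be the largest power of two not exceeding $k^{-2}$.

A \emph{profile} consists of powers of two $\theta_*\le\theta_0\le\dots\le\theta_J\le1$ and signs $s_0,\dots,s_J\in\{+,-\}$.
Later, $\theta_j$ will bound the tilt of the rays that start in $\Sigma_j$ or to its right.
The number of profiles is at most $2^{\log(1/\theta_*)+J+1}\,2^{J+1}=O(k^3)$.
We associate two objects with a frame and a profile.

\paragraph{Irregular centers.}
Call $\Sigma_j$ \emph{full} if $j>J$ or $\theta_j>2^{-j-5}$.
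Every strip to the left of a full strip is full.
Put $t_j=4\theta_j2^{-j}$.
The set $U$ of \emph{irregular} centers consists of:
\begin{enumerate}[(U1)]
\item all centers in full strips;
\item both centers of every pair $z\ne z'$ such that $z$ lies in a non-full strip $\Sigma_j$ and $0\le x(z)-x(z')\le t_j$;
\item every center $z$ in a non-full strip $\Sigma_j$ for which some direction in $\rho_z+D$ makes an angle at most $3\theta_j$ with the vertical.
\end{enumerate}

\paragraph{Test pairs.}
For every $j\le J$ with $\theta_j>\theta_*$, consider the rectangle
\[
(4^{-j-3},4^{-j-2}]\times[-2^{-j-4},2^{-j-4}]\subseteq\Sigma_{j+2}.
\]
Cut it into as few equal vertical slabs as possible of width $w_j\le\theta_j2^{-j-6}$.
In each slab mark two \emph{boxes}: the bottom quarter of its right third and the top quarter of its left third.
If $s_j=-$, reflect both boxes in the $x$-axis.
In each slab, form as many disjoint pairs as possible with one center in each box.
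These are the \emph{test pairs of level $j$}.
Let $M$ be the total number of test pairs.

All test pairs are disjoint.
Their centers are irregular, because either $\Sigma_{j+2}$ is full or $w_j\le t_{j+2}$.
Note also that $w_j=\Theta(\min\{4^{-j},\theta_j2^{-j}\})$.
In particular, all $w_j$ and $t_j$ are $\Omega(k^{-7/3})$, which is much larger than $k^{-4}$.

\begin{lemma}\label{lem:random}
There is an absolute constant $C_0$ such that, for every finite set $D$ and every sufficiently large $k$, one can choose $k$ centers in general position in $\Delta$, and angles $\rho_z$, with
\[
|U|\le C_0(M+\log k)
\]
for every frame and every profile.
\end{lemma}

\begin{proof}
Let $Z$ be a uniform Poisson process in $\Delta$ with $k$ points in expectation, and let the angles $\rho_z$ be independent and uniform.
Assume $k^{1/3}\ge|D|$.
All implicit constants in this proof are absolute.

Put $f(\nu)=\min\{\nu,\nu^2\}$.
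If $\zeta,\zeta'$ are independent Poisson variables with mean $\nu$, then
\begin{equation}\label{eq:mgf}
\Ex\, e^{\zeta\cdot\mathbf 1[\zeta\ge2]}\le e^{O(f(\nu))}
\qquad\text{and}\qquad
\Ex\, e^{-\min\{\zeta,\zeta'\}}\le e^{-\Omega(f(\nu))}.
\end{equation}
Indeed, for $\nu\le2$ the two expectations are at most $1+O(\nu^2)$ and $1-(1-e^{-1})(1-e^{-\nu})^2$.
For $\nu>2$ they are at most $e^{(e-1)\nu}$ and $2e^{-(1-1/e)\nu}$.

Fix a frame and a profile, and define
\[
\nu_j=k4^{-j}\theta_j,\qquad \mu_j=k8^{-j}\min\{1,\nu_j\},\qquad \mu=\sum_{j=0}^J\mu_j .
\]
We compare both $|U|$ and $M$ with $\mu$.
Note that $k8^{-j}\ge1$ and $k4^{-j}\ge|D|$ for $j\le J$.

Let $Y_0$ be the number of centers of types (U1) and (U3), which is a Poisson variable.
The strips with $j>J$ contribute $O(1)$ to its mean.
A full strip with $j\le J$ contributes $O(k8^{-j})=O(\mu_j)$, since there $\nu_j>1/32$.
A non-full strip contributes $O(k8^{-j}\min\{1,|D|\theta_j\})=O(\mu_j)$.
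Hence $\Ex e^{Y_0}\le e^{O(\mu+1)}$.

If $\Sigma_j$ is not full, then $t_j\le4^{-j}/8$.
Each pair in (U2) therefore lies in one of the \emph{windows}
\[
(\Sigma_j\cup\Sigma_{j+1})\cap\{it_j<x\le(i+2)t_j\},\qquad i=0,1,2,\dots
\]
For a given $j$ there are $O(2^{-j}/\theta_j)$ nonempty windows, each containing $O(\nu_j)$ centers in expectation, and $(2^{-j}/\theta_j)f(\nu_j)=\mu_j$.
Divide the windows into four classes by the parities of $i$ and $j$, so that the windows in each class are disjoint.
For $r\in[4]$, let $Y_r$ count the centers in those windows of class $r$ that contain at least two centers.
By independence and~\eqref{eq:mgf}, $\Ex e^{Y_r}\le e^{O(\mu)}$.
Since $|U|\le Y_0+\dots+Y_4$, Markov's inequality gives $|U|=O(\mu+\log k)$ with probability at least $1-5k^{-10}$.

A box of level $j$ contains $\Theta(kw_j2^{-j})=\Theta(\min\{k8^{-j},\nu_j\})$ centers in expectation.
Over all slabs of that level, these means add up to $\Theta(k8^{-j})$, so their values under $f$ add up to $\Theta(\mu_j)$.
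A level with $\theta_j=\theta_*$ has no boxes, but there $\mu_j\le32^{-j}$.
All boxes are disjoint, so~\eqref{eq:mgf} gives $\Ex e^{-M}\le e^{-c(\mu-2)}$ for an absolute constant $c>0$.
By Markov's inequality, $\mu=O(M+\log k)$ with probability at least $1-k^{-10}$.

There are $O(k^8)$ choices of frame and profile, so both estimates hold for all of them with probability $1-O(k^{-2})$.
On the other hand, $|Z|=k$ with probability $\Theta(k^{-1/2})$, and $Z$ is almost surely in general position.
For large $k$, these events can occur together.
\end{proof}

\subsection{Counting the permutations}\label{sec:count}

Consider a set of rays from $Q_Z$, with a partition and a frame given by Lemma~\ref{lem:split}.
The \emph{tilt} of a ray with unit direction $u$ is $|u_x|$.
We define the \emph{profile of $A$} as follows.
Let $\theta_j$ be the least power of two in $[\theta_*,1]$ that bounds the tilts of all rays from gadgets with centers in $A\cap(\Sigma_0\cup\dots\cup\Sigma_j)$.
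If $\theta_j>\theta_*$, choose one of these rays, $h_j$, with tilt greater than $\theta_j/2$.
By Lemma~\ref{lem:split}(c), it points to the left.
Put $s_j=-$ if $h_j$ points downwards, and $s_j=+$ in all other cases.

Let $U$ and $M$ be associated with this profile.
The next two lemmas show that only irregular gadgets are affected by the tilts, and that nearly every test pair contains a narrow gadget.

\begin{lemma}\label{lem:regular}
If two points of $Q_A$ form an inverted pair, then both belong to $Q_U$.
\end{lemma}

\begin{proof}
Let the ray from $p\in Q_z$, with unit direction $u$, overtake $q\in Q_{z'}$.

Suppose first that $x(z')\le x(z)$, and let $z\in\Sigma_j$.
If $\Sigma_j$ is full, then (U1) applies to both centers.
Otherwise $|u_x|\le\theta_j\le1/32$.
If $z=z'$, then by~\eqref{eq:over} the line $pq$ makes an angle at most $\arcsin\theta_j$ with the vertical, so (U3) applies by Lemma~\ref{lem:gadget}(a).
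If $z\ne z'$, then~\eqref{eq:over} gives
\[
x(z)-x(z')\le 2\delta+(2^{1-j}+2\delta)\cdot1.01\,\theta_j\le t_j,
\]
and (U2) applies.

Suppose now that $x(z')>x(z)$.
Either $x(q)\le x(p)$, or the ray from $p$ moves to the right, in which case $0<u_x\le k^{-4}$.
In both cases $x(z')-x(z)=O(k^{-4})$.
So both centers are irregular, by (U1) if the strip of $z'$ is full and by (U2) if it is not.
\end{proof}

\begin{lemma}\label{lem:narrow}
At least $M-J-9$ gadgets with centers in $U\setminus E$ are narrow.
\end{lemma}

\begin{proof}
Discard the test pairs that meet $E$.
At each level $j$, discard also the at most one test pair containing a center whose disk meets $h_j$.
At least $M-8-(J+1)$ pairs remain, and we show that each contains a narrow gadget.

Take a remaining pair of level $j$.
By symmetry assume $s_j=+$, and let $z$ be its lower right center and $z'$ its upper left center.
Suppose that neither gadget is narrow.
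Then $z,z'\notin N$.
Both lie at least $3\cdot4^{-j-2}$ to the left of the center of the gadget that shoots $h_j$, so $z,z'\notin A'$ by Lemma~\ref{lem:split}(b).
Hence $z,z'\in A$.
Each of the two gadgets has an upward and a downward ray, since otherwise Lemma~\ref{lem:split}(c) would confine its directions to an arc of length $\pi/2+O(k^{-4})$.

Let $g$ be an upward ray from $Q_z$.
Together with a downward ray from $Q_z$ and the segment between their apices, it forms a curve that divides the plane into a left part and a right part.
At heights $|y|\le1$ this curve has abscissa at most $x(z)+O(k^{-4})$, so the apex of $h_j$ lies in the right part.
The ray $h_j$ avoids $B_z$, and hence the whole curve, so it ends up to the right of $g$.
Therefore $g$ also points to the left, with tilt greater than $\theta_j/2$.

Let $g'$ be a downward ray from $Q_{z'}$.
When $g$ reaches the height of the apex of $g'$, it has moved to the left by at least
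\[
\tfrac12\theta_j(2^{-j-4}-2\delta)>w_j+2\delta.
\]
At that height, $g$ is thus to the left of $g'$.
On the other hand, $g'$ starts at least $w_j/3-2\delta$ to the left of the apex of $g$, and it moves to the right by at most $O(k^{-4})$ before reaching the height of that apex.
At this second height, $g'$ is to the left of $g$.
So $g$ and $g'$ cross, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large.
Let $\eps=1/(8C_0+4)$, and take $m$ and $D$ from Lemma~\ref{lem:gadget}.
Put $k=\lfloor n/m\rfloor$ and choose the centers and angles by Lemma~\ref{lem:random}.
Then choose $\delta$ and the gadgets as in Section~\ref{sec:split}.
Since $m$ is a constant, by~\eqref{eq:add} it is enough to prove that $\sigma(Q_Z)\le k^{O(1)}2^{mk}$.

To each set of rays from $Q_Z$ we attach its partition and frame from Lemma~\ref{lem:split}, the profile of $A$ in that frame, and the profile of $A'$ in the opposite frame.
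These data take $k^{O(1)}$ values, so we may fix them.
Let $U,M$ and $U',M'$ be associated with the two profiles, and put
\[
V=(N\cup U\cup U')\setminus E,\qquad \ell=\max\{|N|,\;M-J-9,\;M'-J-9\}.
\]
By Lemmas~\ref{lem:split}(a) and~\ref{lem:narrow}, at least $\ell$ gadgets with centers in $V$ are narrow.
By Lemma~\ref{lem:random},
\[
|V|\le(2C_0+1)\ell+O(\log k),\qquad\text{so}\qquad \eps|V|-\ell/4\le O(\log k).
\]
Lemma~\ref{lem:gadget}(b) now shows that the restriction of the permutation to $Q_V$ takes at most $k^{O(1)}2^{m|V|}$ values.

By Lemma~\ref{lem:split}(c), the restriction to $Q_{Z\setminus E}$ is a concatenation of six lists, some possibly empty.
In clockwise order, they are the downward rays from $Q_A$, the upward rays from $Q_A$, some rays from $Q_N$, the upward rays from $Q_{A'}$, the downward rays from $Q_{A'}$, and the other rays from $Q_N$.
The permutation of $Q_V$ can be cut into six lists in $k^{O(1)}$ ways.

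Every other point of $Q_{Z\setminus E}$ has its center in $A\setminus U$ or in $A'\setminus U'$.
One bit tells us whether its ray points upwards or downwards, and hence to which list it belongs.
By Lemma~\ref{lem:regular}, its order relative to every other point of that list is given by their abscissae.
So these bits determine the six lists completely.

Finally, the at most $8m$ points of $Q_E$ can be inserted in $k^{O(1)}$ ways.
The total number of permutations is at most $k^{O(1)}\,2^{m|V|}\,2^{m(k-|V|)}=k^{O(1)}2^{mk}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We turn to bounds that hold for whole classes of point sets, first in general position and then in convex position.

\subsection{General position}

The following result shows that the polynomial factor in Theorem~\ref{thm:main} cannot be removed.

\begin{theorem}\label{thm:lower}
Every set $S$ of $n$ points in general position satisfies $\sigma(S)=\Omega(2^nn/\log n)$.
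Hence $\sigma^{\min}(n)=2^{n+\Theta(\log n)}$.
\end{theorem}

\begin{proof}
Let $<$ be the order of $S$ along a generic axis.
Shooting each ray perpendicularly to the axis, to either side, gives $2^{n-2}$ permutations, one for each choice of sides for the points other than the first and the last.
Call this family $\mathcal F(<)$.
We will find many such families with small overlaps.

Rotate the axis through $\pi$, as in the circular sequences of Goodman and Pollack~\cite{GP}.
Each pair of points is swapped exactly once, and at most $n/2$ pairs are swapped at the same moment.
Let $s=\lceil8n\log n\rceil$ and $t=\lfloor\binom n2/(2s)\rfloor$.
For $0\le i<t$, select an order reached after between $2si$ and $2si+n/2$ swaps.
Any two selected orders $<$ and $<'$ disagree on at least $s$ pairs and agree on at least $s$ pairs.

An order \emph{splits} each quadruple into the unordered partition formed by its two smallest and its two largest elements.
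Take a maximal family of disjoint quadruples that $<$ and $<'$ split differently.
Let $r$ be its size, and let $S_0$ be the set of the remaining points.

Let $P$ be an initial segment of $(S_0,<)$ with at least two elements inside it and two outside.
Then $P$ is an initial or a final segment of $(S_0,<')$.
Otherwise, some two points of $P$ and two points of $S_0\setminus P$ would form another quadruple that is split differently.
These segments $P$ are nested, so they are all initial or all final for $<'$.
Thus, on $S_0$, the two orders are equal or opposite, apart from at most two pairs.
It follows that $s\le4rn+2$, and so $r\ge2\log n-1$.

In a permutation from $\mathcal F(<)$, the two smallest points of a quadruple never alternate with the two largest.
In a uniformly random member of $\mathcal F(<)$, each of the other two pairings alternates with probability $1/2$, and this depends only on the sides chosen for the two middle points.
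Our $r$ quadruples are disjoint, so a random member of $\mathcal F(<)$ lies in $\mathcal F(<')$ with probability at most $2^{-r}\le2/n^2$.
Since $t\le n$, at least half of each selected family belongs to no other one.
Hence $\sigma(S)\ge t\,2^{n-3}$.
The last assertion follows from this and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Convex position}

Sets in convex position were already considered in~\cite{GHTU}.
In view of Theorem~\ref{thm:main}, any base greater than $2$ separates all of them from the minimum, and we do not try to optimize it.

\begin{theorem}\label{thm:convex}
Every set $S$ of $n$ points in convex position satisfies $\sigma(S)=\Omega(2^{65n/64})=\Omega(2.02^n)$.
\end{theorem}

\begin{proof}
Label the points $p_1,\dots,p_n$ counterclockwise.
Call $i\in[n-4]$ \emph{forward} if $p_{i+2}$ is farther than $p_{i+1}$ from the line $p_ip_{i+4}$.
By convexity, $p_{i+2}$ is farther from this line than at least one of $p_{i+1}$ and $p_{i+3}$.
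After reflecting $S$ and reversing the labels if necessary, at least $(n-4)/2$ indices are forward.

Let $T\subseteq S$ contain $p_1$, $p_{n-1}$ and $p_n$.
From each $p\in T$, shoot a ray through the next point $p^+$ of $T$.
These rays divide the exterior of the convex hull of $T$ into wedges, one with apex at each $p\in T$.
The points of $S$ between $p$ and $p^+$ lie inside the wedge at $p$.
Shoot from them parallel rays, in a generic direction interior to that wedge.
Turning the rays from $T$ slightly clockwise makes all the rays disjoint.

Counterclockwise at infinity, each $p\in T$ is separated from the previous point of $T$ by exactly the points between $p$ and $p^+$.
Starting from $p_n$ and $p_1$, we can therefore recover $T$ from the permutation.

Suppose that $i$ is forward and that $p_i,p_{i+4}$ are consecutive in $T$.
Then the direction of $p_{i+2}-p_{i+1}$ lies strictly between those of $p_{i+1}-p_i$ and $p_{i+4}-p_i$, so it is interior to the wedge at $p_i$.
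The parallel rays in this wedge can be aimed to either side of it, which gives both relative orders of $p_{i+1}$ and $p_{i+2}$.
If there are $a(T)$ such indices $i$, then $T$ yields at least $2^{a(T)}$ permutations.

The average of $a(T)$ over the $2^{n-3}$ sets $T$ is at least $2^{-5}\cdot n/2-O(1)$.
The theorem follows from Jensen's inequality.
\end{proof}

\section{Segments to a convex curve}\label{sec:curve}

Garc\'{\i}a et al.~\cite{GHTU} also count the permutations induced along a curve by disjoint segments that join it to the points.
When the curve is a line with all the points on one side, they show that the minimum is $\Theta^*(2^n)$.
We obtain the minimum for enclosing convex curves.

\begin{theorem}
Let $\gamma$ be a closed convex curve with nonempty interior.
Over all sets of $n$ points in general position inside $\gamma$, the minimum number of cyclic permutations induced by pairwise-disjoint segments from the points to $\gamma$ is $2^{n+\Theta(\log n)}$.
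\end{theorem}

\begin{proof}
Truncating rays at $\gamma$ preserves their permutation, so the lower bound follows from Theorem~\ref{thm:lower}.
For the upper bound we use a very small copy of the set $S$ from Theorem~\ref{thm:main}.
Equivalently, we fix $S$ and dilate $\gamma$ about an interior point.
There are finitely many permutations, so it suffices to show that a permutation induced for arbitrarily large dilations is feasible for rays.

Take a sequence of such realizations in which the direction of every segment converges, and group the points by their limit directions.
By strong general position, each group has at most one point whose limit ray contains another point of $S$.
Call it the \emph{leader} of the group; if there is none, choose any leader.
Far along the sequence, replace each segment by the ray with the same apex and with the direction of its leader's segment.

Two limit rays cannot cross.
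If they are disjoint, then so are the corresponding new rays, which are either exactly parallel or have different limit directions.
Otherwise, the limit ray from a leader $p$ contains the other apex $q$, and the new ray from $p$ passes $q$ on the same side as its segment did.
There are three possibilities for the new ray from $q$.
It may be parallel to the ray from $p$.
It may be transversal to it, and then it points away from it as before.
Or it may be nearly opposite, and then $q$ is also a leader and both rays extend their segments.
In every case the new rays are disjoint.
They meet a fixed circle around $S$ in the same order as the segments, and so they realize the same permutation.
\end{proof}

\section{Final remarks and open questions}

Together with~\cite{GHTU}, our results show that the extreme growth rates of $\sigma(S)$ are exactly $2$ and $4$.
The polynomial factor in the minimum remains to be determined.
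We have shown that $\sigma^{\min}(n)/2^n$ lies between $n^{1-o(1)}$ and $n^C$, and the constant $C$ given by our proof is very large.
Is this ratio $n^{\alpha+o(1)}$ for some $\alpha$?

The sets of Section~\ref{sec:gadgets} are explicit, but the placement in Section~\ref{sec:place} is random.
We know no explicit construction with $n^{O(1)}2^n$ permutations.
We also leave open the smallest growth rate in convex position, which by Theorem~\ref{thm:convex} is strictly greater than $2$.

\end{document}
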